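# A short proof that the Kaibel–Pokutta polytope is simplicial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaibel and Pokutta answered a question of Ziegler by exhibiting a simplicial 7-dimensional 0/1-polytope with 14 vertices that is not centrally symmetric. They proved simpliciality by computing all 136 facets. We prove their theorem, for the same polytope, in about a page and without computing any facet. One linear relation among the vertices reduces simpliciality to the fact that $\pm2\pm2\pm3\pm3\pm4$ never equals $\pm12$ or $\pm16$.

## 1. Introduction

A *0/1-polytope* is the convex hull of a subset of $\{0,1\}^d$. A $d$-dimensional polytope is *simplicial* if every facet is a simplex, or equivalently, if no facet has more than $d$ vertices.

Ziegler [3] observed that a simplicial $d$-dimensional 0/1-polytope has at most $2d$ vertices. He asked whether equality forces the polytope to be centrally symmetric, and hence an affine image of the cross polytope. An enumeration by Aichholzer, reported in [3], gives a positive answer for $d\le 6$. Kaibel and Pokutta showed that the answer is negative for $d=7$.

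**Theorem** (Kaibel and Pokutta [1, Theorem 3.1]). *Let $P=\operatorname{conv}(V)$, where*

$$
\begin{aligned}
V=\{\,&0010110,\ 1011101,\ 1000100,\ 1001010,\ 0111000,\ 1100001,\ 0010001,\\
&0001100,\ 0100010,\ 1001111,\ 1101110,\ 0110101,\ 1110011,\ 0111011\,\}.
\end{aligned}
$$

*Then $P$ is a simplicial 7-dimensional 0/1-polytope with 14 vertices, and it is not centrally symmetric. Consequently, not every simplicial $d$-dimensional 0/1-polytope with $2d$ vertices is a cross polytope.*

**The previous proof.** To my knowledge, the only earlier proof is the one in [1]. It computes the rank of a $14\times 8$ matrix and enumerates the facets of $P$ by computer in exact arithmetic. It finds 136 facets, each with seven vertices. An independent `polymake` computation confirms the result.

**What is new.** We replace the facet enumeration by a pigeonhole argument and a single identity, equation (2) below. The proof is self-contained, and all of its arithmetic can be checked by hand.

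The polytope is due to Kaibel and Pokutta. They also noted that it has five antipodal pairs of vertices and that its vertex barycenter is the center of the cube. We verify both facts directly. We do not reprove their separate classification of all examples in dimension 7.

Section 2 is the whole proof. Section 3 adds two short complements: a hand count of the 136 facets, and counterexamples in every dimension $d\ge7$.

## 2. Proof of the theorem

The 14 points of $V$ are distinct vertices of the cube, so they are exactly the vertices of $P$.

### Step 1. $P$ has dimension 7

Suppose that $y\cdot v=t$ for all $v\in V$. We must show that $y=0$.

Adding the equations for the complementary points $0100010$ and $1011101$ gives $y_1+\dots+y_7=2t$. Subtracting the equations for $1000100$, $0100010$ and $0010001$ leaves $y_4=-t$. Each of the following points, read from left to right, then determines one more coordinate.

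| $0001100$ | $1000100$ | $1001010$ | $0100010$ | $0111000$ | $0010001$ |
|:-:|:-:|:-:|:-:|:-:|:-:|
| $y_5=2t$ | $y_1=-t$ | $y_6=3t$ | $y_2=-2t$ | $y_3=4t$ | $y_7=-3t$ |

Finally, $0010110$ gives $9t=t$. Hence $t=0$ and $y=0$.

### Step 2. $P$ is simplicial

From now on, replace each coordinate $x$ by $2x-1$, so that the cube becomes $[-1,1]^7$. The vertices of $P$ become $\pm p_1,\dots,\pm p_5$ and $q_1,\dots,q_4$, where

$$
\begin{array}{ll}
p_1=(-,-,+,-,-,-,+),\qquad & q_1=(+,-,-,+,+,+,+),\\
p_2=(-,+,+,-,+,-,+), & q_2=(-,+,+,+,-,-,-),\\
p_3=(-,+,-,-,-,+,-), & q_3=(-,-,+,-,+,+,-),\\
p_4=(+,+,+,-,-,+,+), & q_4=(+,+,-,-,-,-,+).\\
p_5=(+,-,-,-,+,-,-), &
\end{array}
$$

Here $+$ and $-$ stand for $1$ and $-1$. These vectors satisfy

$$
q_1+q_2+q_3+q_4=0, \tag{1}
$$

$$
2p_1+2p_2+3p_3+3p_4+4p_5=q_2+7q_3+8q_4. \tag{2}
$$

Both sides of (2) equal $(0,2,0,-14,-2,-2,0)$.

By (1), the origin is the average of all the vertices, so it is an interior point of $P$. Every facet therefore has the form $P\cap\{f=1\}$, where $f$ is linear and $f\le1$ on $P$. Such a facet contains at most one point from each pair $\pm p_i$. By (1), it contains at most three of the $q_j$.

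Suppose that a facet has at least $8=5+3$ vertices. Then it contains one point from every pair and exactly three of the $q_j$. Thus $f(p_i)=\pm1$ for every $i$. Three of the values $f(q_j)$ equal $1$, and by (1) the remaining one equals $-3$. Applying $f$ to (2) gives

$$
\pm2\pm2\pm3\pm3\pm4\;=\;16-4b\qquad\text{for some } b\in\{0,1,7,8\}.
$$

The right side has absolute value 12 or 16. The left side has absolute value 14 if all the signs agree, and at most 10 otherwise. This is a contradiction. Hence every facet has at most seven vertices, and $P$ is simplicial.

### Step 3. $P$ is not centrally symmetric

The point $-q_1$, which is $0110000$ in the original coordinates, is not a vertex of $P$. So every vertex agrees with $q_1$ in some coordinate $k$. It therefore lies with $q_1$ in one of the proper faces $P\cap\{x_k=\pm1\}$.

In a centrally symmetric polytope, however, a vertex and its mirror image lie in no common proper face, because their midpoint is an interior point. So $P$ is not even combinatorially equivalent to a centrally symmetric polytope. In particular, it is not a cross polytope. ∎

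## 3. Two complements

Nothing in this section is needed for the theorem. We keep the $\pm1$ coordinates.

### 3.1. The geometry behind the proof, and the number 136

Identity (2) does not have to be guessed. The nine vectors $p_i,q_j$ span $\mathbb R^7$, so their linear relations form a two-dimensional space. Up to scaling, (2) is the only relation that does not involve $q_1$.

It follows that the map

$$
f\longmapsto (s,z)=\bigl(f(p_1),\dots,f(p_5);\ f(q_1),\dots,f(q_4)\bigr)
$$

identifies the linear functionals on $\mathbb R^7$ with the solutions of $z_1+\dots+z_4=0$ and $L(s)=R(z)$, where

$$
L(s)=2s_1+2s_2+3s_3+3s_4+4s_5,\qquad R(z)=z_2+7z_3+8z_4.
$$

Let $T=\{z\in\mathbb R^4:\sum_j z_j=0,\ z_j\le1\text{ for all }j\}$. This is the tetrahedron whose vertices are the permutations of $(1,1,1,-3)$. The polar of $P$ is thus the section of the simple 8-polytope $[-1,1]^5\times T$ by the hyperplane $L(s)=R(z)$. Step 2 shows that this hyperplane misses every vertex of the product.

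The facets of $P$ therefore correspond to the edges of the product that cross the hyperplane. Since $R$ takes the values $-16,-12,12,16$ at the vertices of $T$, there are three kinds of crossing edges.

- For each of the 30 cube vertices $s$ with $|L(s)|\le10$, exactly $2\cdot2=4$ edges of $\{s\}\times T$ cross.
- For each of the two cube vertices $s$ with $|L(s)|=14$, exactly $1\cdot3=3$ edges of $\{s\}\times T$ cross.
- For each of the two vertices $z$ of $T$ with $R(z)=\pm12$, exactly five edges of $[-1,1]^5\times\{z\}$ cross, namely those at $s=\pm(1,\dots,1)$ with the same sign. None cross when $R(z)=\pm16$.

So $P$ has $30\cdot4+2\cdot3+2\cdot5=136$ facets, in agreement with the computation in [1].

### 3.2. Higher dimensions

The example extends to higher dimensions by the free sum construction for 0/1-polytopes, due to Kortenkamp, Richter-Gebert, Sarangarajan and Ziegler [2]; see also [3, Section 2.3]. This also gives a partial answer to the question in [1, Section 5] of which numbers of antipodal pairs can occur.

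**Corollary.** *Let $k\ge1$ and $d\ge7k$. There is a simplicial $d$-dimensional 0/1-polytope with $2d$ vertices that has exactly $d-2k$ pairs of cube-antipodal vertices. It is not combinatorially equivalent to a centrally symmetric polytope.*

*Proof.* Let $A\subset\mathbb R^m$ and $B\subset\mathbb R^n$ be simplicial polytopes whose vertices are $\pm1$ vectors and whose interiors contain the origin. Embed them in $\mathbb R^{m+n}$ by the linear maps

$$
x\mapsto(x;\ x_1,\dots,x_1),\qquad y\mapsto(-y_1,\dots,-y_1;\ y).
$$

Both maps send $\pm1$ vectors to $\pm1$ vectors. A common point of their images has $x_1=-y_1$ and $y_1=x_1$, so it is zero. The images are therefore complementary subspaces.

Let $C$ be the convex hull of the two embedded polytopes. It has dimension $m+n$ and contains the origin in its interior. Its vertices and its antipodal pairs are those of $A$ together with those of $B$. A facet of $C$ misses the origin, so it meets each of $A$ and $B$ in a proper, possibly empty, face. It therefore has at most $m+n$ vertices, and $C$ is simplicial.

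Combine $k$ copies of $P$ and $d-7k$ copies of $[-1,1]$ in this way. The result has dimension $d$, has $2d$ vertices, and has $5k+(d-7k)=d-2k$ antipodal pairs. Some vertex lacks its antipode, so the argument of Step 3 applies. ∎
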